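# Superpositions of Quantum Gaussian Processes beyond Diagonal Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The open dynamics of $n$ bosonic modes and an $N$-level system can be solved in phase space when the conditional Gaussian couplings, and all other terms, are diagonal in one discrete basis. A transverse drive breaks this solution by creating ever more Gaussian branches. We prove that noise on the modes halts this growth. Let $\lambda$ be the strength of the non-diagonal terms and $\kappa>0$ the noise rate. At every time, the state is within trace distance $\varepsilon$ of a mixture of superpositions of $\lceil\Lambda/\varepsilon\rceil$ Gaussian branches, where $\Lambda=eN(2n+1)^{2\lambda/\kappa}$. This bound has no noise threshold, and it does not depend on time, energy or the strength of the conditional couplings. We give an algorithm that samples the mixture with polynomially many Gaussian operations at fixed $\lambda/\kappa$. The quantity $\Lambda$ also bounds the robustness of non-Gaussianity, for which we show that the exponent is optimal up to a constant factor. The results cover Rabi drives, arbitrary Markovian noise on the discrete system and Josephson potentials.

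## I. Introduction

Continuous-Variable (CV) modes controlled by a Discrete-Variable (DV) ancilla underlie circuit electrodynamics, trapped-ion processors and matter-wave interferometry. Without noise, qubit rotations and conditional Gaussian gates are universal for quantum computation [2]. An efficient description can therefore be expected only for restricted or noisy dynamics.

Braccini, Bose and Serafini [1] found such a description for dynamics that are diagonal in one DV basis. Each block $\langle j|\hat\varrho|k\rangle$ of the density matrix then stays Gaussian. The resulting Gaussian-Branched Cat State (GBCS) has $O(n^2N^2)$ parameters, which obey closed differential equations. Albarelli and Genoni [3] obtained such equations for general Gaussian two-sided master equations.

Diagonality, however, excludes the drive that controls the ancilla. Reference [1] treats such terms by a Dyson series, with no error bound. For a drive of strength $\lambda$, orders up to about $\lambda t$ contribute, and each adds a time integral over new Gaussian branches. General sum-of-Gaussians methods [4–6] meet the same obstacle, since their cost multiplies with each non-Gaussian operation.

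Here we remove the diagonality assumption for noisy modes, while keeping a description that is polynomial in $n$ and $N$ at all times. The argument has three steps:

1. Along any path of the DV label, heterodyne monitoring of the bath purifies the modes at a rate that no quadratic Hamiltonian can reduce.
2. After a time of order $\kappa^{-1}\ln n$, the conditional propagator is therefore an average of rank-one Gaussian operators, with a second moment bounded independently of the input.
3. The cost of summing over paths is paid only within one such time window. Different windows contribute additively.

We borrow several tools: linear quantum trajectories [7,8], the oscillator semigroup [9], and random sparsification [10] with the error measured on the ensemble [11]. The use of finite memory and blocking against the sign problem goes back to Refs. [12].

Sections II and III introduce the notation and the states. Section IV bounds the number of branches, Sec. V gives the algorithm and Sec. VI proves a lower bound. Examples and a comparison with other methods are in Sec. VII. Derivations are in the Appendices.

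## II. Gaussian States & Notation

We set $\hbar=1$ and write $\hat r=(\hat x_1,\hat p_1,\dots,\hat x_n,\hat p_n)^{\rm T}$, with $[\hat r,\hat r^{\rm T}]=i\Omega$. Displacements satisfy $\hat D_\xi^\dagger\hat r\hat D_\xi=\hat r+\xi$ and count as Gaussian unitaries. A Gaussian vector is stored, together with its norm and phase, as

$$
|g\rangle=\exp\!\big(\tfrac12\hat a^{\dagger\rm T}B\hat a^\dagger+b^{\rm T}\hat a^\dagger+s\big)|0\rangle . \tag{1}
$$

Overlaps of such vectors, and the action of Gaussian unitaries on them, cost $O(n^3)$ arithmetic operations [5,6].

## III. Multi-Branch Cat States

A *branch* is a unit vector $|g\rangle|j\rangle$, with $|g\rangle$ Gaussian and $|j\rangle$ a DV basis state. An *$M$-branch state* is a unit vector

$$
|\psi\rangle=\sum_{m=1}^M c_m|g_m\rangle|j_m\rangle , \tag{2}
$$

in which the labels $j_m$ may repeat. It has $O(Mn^2)$ parameters. A pure GBCS is the case with one Gaussian per label.

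As in Refs. [5,6], we call $\|c\|_1^2$ the *extent* of the decomposition. The *robustness* $\mathcal R(\hat\varrho)$ is the infimum of all $\Lambda$ such that $\hat\varrho\le\Lambda\hat\sigma$ for some mixture $\hat\sigma$ of single branches.

## IV. Dynamics

### A. Non-Diagonal Master Equations

With $\mathcal D[\hat C]\hat\varrho=\hat C\hat\varrho\hat C^\dagger-\frac12\{\hat C^\dagger\hat C,\hat\varrho\}$, we consider

$$
\dot{\hat\varrho}=-i[\hat H+\hat V,\hat\varrho]+\sum_\mu\mathcal D[\hat C_\mu]\hat\varrho+\sum_a\mathcal D[\hat J_a]\hat\varrho . \tag{3}
$$

The diagonal terms are

$$
\hat H=\sum_j\big(\tfrac12\hat r^{\rm T}H_j\hat r-r_j^{\rm T}\hat r+\tfrac12H_j^0\big)\otimes|j\rangle\langle j|,\qquad
\hat C_\mu=\sum_j\big(f_{\mu j}^{\rm T}\hat r+l_{\mu j}\big)\otimes|j\rangle\langle j| .
$$

The $\hat J_a$ are arbitrary DV operators. The Hermitian operator $\hat V$ is any finite linear combination of terms $\hat U\otimes|k\rangle\langle j|$ with $\hat U$ a Gaussian unitary. All coefficients may be piecewise continuous functions of time, and no stability condition is imposed.

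The dynamics solved in closed form in Ref. [1] have $\hat V=0$, diagonal $\hat J_a$ and label-independent $\hat C_\mu$.

### B. Noise & Branching Rates

The diffusion matrix of label $j$ is $D_j=2\Omega R_j\Omega^{\rm T}$, where $R_j={\rm Re}\sum_\mu\bar f_{\mu j}f_{\mu j}^{\rm T}$. The *noise rate* $\kappa(t)\ge0$ is the largest number such that

$$
D_j+i\kappa\Omega\ge0\quad\text{for all }j. \tag{4}
$$

It is positive whenever every $D_j$ is positive definite. Uniform loss at rate $\kappa_0$ into a bath of occupation $\bar n$ gives $\kappa=\kappa_0(2\bar n+1)$.

To define the second rate, write

$$
\hat G:=-i\hat V-\tfrac12\sum_a\hat J_a^\dagger\hat J_a=-\tfrac12\sum_j\gamma_j|j\rangle\langle j|+\sum_e v_e\,\hat U_e\otimes|k_e\rangle\langle j_e| ,
$$

where $\gamma_j=\sum_a\langle j|\hat J_a^\dagger\hat J_a|j\rangle$. We call the terms of the last sum *hops*. Set $h_j=\sum_{e:j_e=j}|v_e|$ and $\ell_{aj}=\sum_k|\langle k|\hat J_a|j\rangle|$. The *branching rate* is

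$$
\lambda(t)=\max_j\lambda_j,\qquad\lambda_j=2h_j+\sum_a\ell_{aj}^2-\gamma_j\ \ge0 . \tag{5}
$$

A Rabi drive $\frac12\Omega_R\hat\sigma_x$ has $\lambda=\Omega_R$. So does the trapped-ion coupling $\frac12\Omega_R\hat\sigma_+e^{i\eta\hat x}+{\rm h.c.}$, to all orders in $\eta$. A Josephson term $E_J\cos(f^{\rm T}\hat r)$ has $\lambda=2E_J$. Jump operators with at most one non-zero entry in each row and column contribute nothing. These include decay, thermal excitation and dephasing.

### C. Number of Branches

For a time interval $I$, let $\mathcal E_I$ be the channel generated by Eq. (3), and define

$$
\Lambda_I=N\exp\!\Big(\int_I\lambda\,{\rm d}t\Big)\coth^n\!\Big(\frac14\int_I\kappa\,{\rm d}t\Big). \tag{6}
$$

**Theorem 1.** *Suppose that $\int_I\kappa>0$. For every input state $\hat\varrho$ and every integer $M\ge1$:*

*(a) $\mathcal R(\mathcal E_I(\hat\varrho))\le\Lambda_I$.*

*(b) There is a mixture $\hat\varrho'$ of $M$-branch states, with mean extent at most $\Lambda_I$, such that*

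$$
\hat\varrho'\ge(1-\Lambda_I/M)\,\mathcal E_I(\hat\varrho),\qquad\text{and hence}\qquad\tfrac12\|\hat\varrho'-\mathcal E_I(\hat\varrho)\|_1\le\Lambda_I/M .
$$

*If $\hat\varrho$ is a mixture of pure GBCSs, both statements hold with $N\exp\int_I\lambda$ in place of $\Lambda_I$, even without noise.*

The proof is in Appendices A–C. Since the input is arbitrary, the theorem can be applied to the last stretch of an evolution of any length.

Suppose that $\lambda(t)\le\lambda$ and $\kappa(t)\ge\kappa>0$. On an interval of length $\tau_*=(2/\kappa)\ln(2n+1)$, the hyperbolic cotangent in Eq. (6) is at most $1+1/n$. Therefore

$$
\boxed{\ \Lambda_I\le\Lambda_*:=eN(2n+1)^{2\lambda/\kappa}\ } \tag{7}
$$

Thus $\lceil\Lambda_*/\varepsilon\rceil$ branches suffice at every $t\ge\tau_*$, for any initial state. They suffice at every $t\ge0$ if the initial state is a mixture of pure GBCSs.

For few modes and a strong drive, the length $(2/\kappa)\ln(1+n\kappa/\lambda)$ is a better choice. It gives

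$$
\Lambda_I\le Ne^{2n}\Big(1+\frac{2\lambda}{n\kappa}\Big)^n . \tag{8}
$$

The same proof limits quantum storage. If a $d$-dimensional system is encoded, evolved by $\mathcal E_I$ and decoded, its entanglement fidelity is at most $\Lambda_I/d$ (Appendix C). No protocol of the form (3) can therefore keep more than $\log_2(2\Lambda_*)$ qubits for a time $\tau_*$ with fidelity at least $1/2$.

## V. Sampling & Measurements

The algorithm uses two Gaussian operations. One is the *overlap* of two vectors of the form (1). The other is a *propagation*, which integrates Table I and the linear equations of Appendix B along one path of the DV label, generating the heterodyne record if required.

| Parameter | Equation between hops and DV jumps |
|---|---|
| Quadratic | ${\rm d}B=(F_++F_0B+BF_0^{\rm T}+BF_-B)\,{\rm d}t$ |
| Linear | ${\rm d}b=(F_0b+BF_-b+u_++Bu_-)\,{\rm d}t+\sum_\mu(f_{\mu+}+Bf_{\mu-})\,{\rm d}W_\mu$ |
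| Scalar | ${\rm d}s=(\frac12{\rm Tr}[F_-B]+\frac12b^{\rm T}F_-b+u_-^{\rm T}b+u_0)\,{\rm d}t+\sum_\mu(f_{\mu-}^{\rm T}b+l_\mu)\,{\rm d}W_\mu$ |

*Table I. Evolution of the vector (1) given the heterodyne record $W$. For the current label, $\hat C_\mu=f_{\mu+}^{\rm T}\hat a^\dagger+f_{\mu-}^{\rm T}\hat a+l_\mu$ and $-i\hat H-\frac12\sum_\mu\hat C_\mu^\dagger\hat C_\mu=\frac12\hat a^{\dagger\rm T}F_+\hat a^\dagger+\hat a^{\dagger\rm T}F_0\hat a+\frac12\hat a^{\rm T}F_-\hat a+u_+^{\rm T}\hat a^\dagger+u_-^{\rm T}\hat a+u_0$.*

**Theorem 2.** *Let the initial state be a pure GBCS, and let $0<\varepsilon<1$. Divide $[0,t]$ into $L$ intervals, with $N\exp\int_I\lambda\le\Lambda$ on the first and $\Lambda_I\le\Lambda$ on the others. There is a randomised algorithm that outputs an $M$-branch state $|\psi\rangle$, with $M=\lceil L\Lambda/\varepsilon\rceil$ and mean extent at most $\Lambda$, such that*

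$$
\mathbb E\,|\psi\rangle\langle\psi|\ge(1-\varepsilon)\,\hat\varrho(t).
$$

*On average it uses $O(L^2\Lambda^3/\varepsilon)$ propagations and $O(L^3\Lambda^4/\varepsilon^2)$ overlaps.*

The algorithm is given in Appendix D. For bounded rates, take $\Lambda=\Lambda_*$ and $L=\lceil t/\tau_*\rceil$. At fixed $\lambda/\kappa$, the count is then polynomial in $n$, $N$, $\kappa t$ and $1/\varepsilon$. Mixtures of pure GBCSs, such as thermal states, are handled by first sampling a component.

Expectation values in $|\psi\rangle$ are sums of $M^2$ Gaussian terms. Joint general-dyne and DV measurements can also be sampled. For any POVM element $\hat\Pi$, the Cauchy–Schwarz inequality gives

$$
\langle\psi|\hat\Pi|\psi\rangle\le\|c\|_1\sum_m|c_m|\,\langle g_m,j_m|\hat\Pi|g_m,j_m\rangle .
$$

Rejection sampling from the Gaussian mixture on the right takes at most $\Lambda$ trials on average. The total variation error is at most $\varepsilon$.

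We count Gaussian operations as exact, and do not analyse round-off or the time step of a stochastic integrator. No such integrator is needed for circuits in which the CV noise is pure loss and acts in separate time slots. The record of a slot of length $\tau$ then enters only through the vector $\sqrt\kappa\int_0^\tau e^{-\kappa t/2}{\rm d}W\in\mathbb C^n$, so a propagation reduces to finite-dimensional linear algebra.

## VI. Optimality of the Exponent

The power of $n$ in Eq. (7) must grow linearly with $\lambda/\kappa$.

**Theorem 3.** *Let $k=\lfloor\lambda/14\kappa\rfloor\ge1$, $m=2^q$ and $n=3km$. There is a protocol with one qubit, pure loss at rate $\kappa$, Rabi frequency at most $\lambda$ and a coherent initial state of the modes, whose output satisfies*

$$
\mathcal R(\hat\varrho(t))\ge c_k\,n^{k/2},
$$

*where $c_k>0$ depends only on $k$. Every mixture of multi-branch states within trace distance $\frac12e^{-6k}m^{-k/2}$ of this output has mean extent at least $\frac12c_kn^{k/2}$.*

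The proof is in Appendix E. For large $\lambda/\kappa$, the worst-case robustness is therefore $n^{\Theta(\lambda/\kappa)}$. Theorem 3 concerns robustness and extent. It is not a lower bound on $M$, or on the cost of other algorithms.

## VII. Physical Examples & Comparative Analysis

### A. Driven Qubit in a Parametric Amplifier

Take the dispersively coupled qubit of Ref. [1], with cavity loss $\kappa$. Add a Rabi drive of any shape with amplitude at most $\Omega_R$, together with qubit decay. Equation (8) gives

$$
\Lambda\le2e^2(1+2\Omega_R/\kappa).
$$

The dispersive shift, the pump and the cavity drive do not enter. The bound also holds above the parametric threshold, where the photon number grows exponentially and no fixed Fock cutoff is adequate.

### B. Driven Stern–Gerlach Interferometer

For the levitated particle of Ref. [1], $H_j=\mathbb 1$ in trap units and $\hat C=\sqrt{\Gamma_x}\,\hat x$. The diffusion matrix is singular, so Eq. (4) gives $\kappa=0$. However, the proofs use $\kappa$ only to bound the purification exponents $\beta_i$ of Appendix B, and here the single exponent can be computed. For an interval of length $\tau$,

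$$
\cosh2\beta=|\cos\nu\tau|^2+|\sin\nu\tau|^2/|\nu|^2,\qquad\nu=\sqrt{1-i\Gamma_x}. \tag{9}
$$

Theorems 1 and 2 hold with $\Lambda_I=2e^{\Omega_R\tau}\coth(\beta/2)$, which is finite for every $\tau>0$. An interferometer with a continuous spin drive therefore also has a branch number bounded uniformly in time.

### C. Comparison with Known Methods

The closed equations of Refs. [1,3] remain preferable for diagonal dynamics, where they are exact and deterministic. The simulators of Refs. [4–6] have polynomial cost for logarithmically many non-Gaussian operations of fixed strength, and coherent-state propagation [13] has guarantees for few or weak Kerr layers. Theorem 2 allows polynomially many non-Gaussian operations, provided that their rate is bounded relative to the noise.

The closest results for deep noisy bosonic dynamics require a threshold. Displacement propagation [14] estimates local observables of cubic-phase circuits at polynomial depth when a contraction coefficient is below one. Reference [15] samples interacting bosons when both loss and gain exceed the Gaussian couplings between sites. It also gives evidence of hardness when every site has a Kerr term and the Gaussian driving is strong. That regime has an extensive, unbounded non-linearity and lies outside our assumptions.

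Threshold-free guarantees are known in other settings. These include lossy Haar-random interferometers [16] and dissipative qubit systems [17]. They also include impurities coupled linearly to smooth bosonic baths, with polynomial bounds in particular zero-temperature cases and quasi-polynomial bounds more generally [18].

To our knowledge, no earlier result gives a polynomial bound at all times for a driven DV system with arbitrary conditional quadratic couplings. Ours holds in the worst case, in trace norm, and without an energy constraint.

## VIII. Conclusions

For noisy modes, superpositions of Gaussian processes remain a polynomial description after the diagonality assumption is dropped. One number, the ratio of the branching rate to the noise rate, sets the degree of the polynomial.

The result has limits. The rate $\lambda$ is a total over all non-diagonal terms, so it is extensive for an array of driven qubits. For many high-quality modes, $\lambda/\kappa$ is large and the bound is not practical. Unbounded non-diagonal or non-Gaussian terms, such as Jaynes–Cummings and Kerr couplings, are not covered. Extending the bound to them, and closing the constant-factor gap in the exponent, remain open.

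## Appendix A: Unravelling & Sum over Paths

Fix an interval $I$. We unravel the $\hat C_\mu$ by heterodyne detection and the $\hat J_a$ by counting [7]. A record $y=(W,\omega)$ has two parts. The $W_\mu$ are complex Wiener processes, with ${\rm d}W_\mu{\rm d}\bar W_{\mu'}=\delta_{\mu\mu'}{\rm d}t$ and ${\rm d}W_\mu{\rm d}W_{\mu'}=0$. The list $\omega$ contains the times and types of the DV jumps.

Let ${\rm d}y$ be the Wiener measure times ${\rm d}\omega$, the Lebesgue measure on ordered jump times summed over the number and types of jumps. Then

$$
\mathcal E_I(\hat\varrho)=\int{\rm d}y\,\hat K(y)\hat\varrho\hat K(y)^\dagger .
$$

The operator $\hat K$ starts at the identity, is multiplied by $\hat J_a$ at each jump, and otherwise obeys

$$
{\rm d}\hat K=\Big[\big(-i\hat H-\tfrac12\textstyle\sum_\mu\hat C_\mu^\dagger\hat C_\mu+\hat G\big){\rm d}t+\sum_\mu\hat C_\mu{\rm d}W_\mu\Big]\hat K . \tag{A1}
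$$

A *path* $p$ specifies an initial label $j_0$, a timed sequence of hops, and the label reached after each jump in $\omega$. It defines a function $j(t)$ that ends at some label $j_f$.

Let $\hat K_p(W)$ act on the modes by Eq. (A1), with $\hat G$ omitted, the label set to $j(t)$, and $\hat U_e$ inserted at each hop. This operator unravels a Gaussian channel, so

$$
\mathbb E_W\big[\hat K_p^\dagger\hat K_p\big]=\mathbb 1 . \tag{A2}
$$

Table I follows by applying its generator to Eq. (1), with $\hat a^\dagger\to z$ and $\hat a\to\partial_z$. There is no Itô correction, because ${\rm d}W_\mu{\rm d}W_{\mu'}=0$.

The Dyson expansion in the hops expresses $\hat K(y)$ as a sum over paths of $\hat K_p\otimes|j_f\rangle\langle j_0|$, with amplitudes

$$
e^{-\frac12\int\gamma_{j(t)}{\rm d}t}\prod_{\rm hops}v_e\prod_{\rm jumps}\langle k|\hat J_a|j\rangle .
$$

The series converges in mean square over $W$, by Eq. (A2) and the boundedness of the $v_e$.

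We now draw a random path from the following law $\pi({\rm d}p|\omega)$:

- The label $j_0$ is uniform.
- A hop $e$ out of the current label occurs at rate $|v_e|$.
- At a recorded jump of type $a$, the label moves from $j$ to $k$ with probability $|\langle k|\hat J_a|j\rangle|/\ell_{aj}$. If $\ell_{aj}=0$, it stays and the weight below is zero.

The ratio of amplitude to probability density is a weight $w$, with

$$
|w|=Ne^{\int(h_j-\gamma_j/2){\rm d}t}\prod_{\rm jumps}\ell_{aj},\qquad\hat K(y)=\mathbb E_p\big[w\,\hat K_p\otimes|j_f\rangle\langle j_0|\big]. \tag{A3}
$$

Let $\mathbb P_{j_0}$ be the law of the Markov chain that starts at $j_0$, hops at rates $|v_e|$, and makes jumps of type $a$ from $j$ to $k$ at rates $\ell_{aj}|\langle k|\hat J_a|j\rangle|$. Its total rate out of $j$ is $h_j+\sum_a\ell_{aj}^2$. For each $j_0$,

$$
|w|^2\,\pi({\rm d}p|\omega)\,{\rm d}\omega=Ne^{\int\lambda_{j(t)}{\rm d}t}\,\mathbb P_{j_0}({\rm d}p\,{\rm d}\omega). \tag{A4}
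$$

Indeed, by Eq. (5), both sides have the density

$$
Ne^{\int(h_j-\gamma_j){\rm d}t}\prod_{\rm hops}|v_e|\prod_{\rm jumps}\ell_{aj}|\langle k|\hat J_a|j\rangle| .
$$

## Appendix B: Purification along a Path

**Lemma.** *Let $\Theta=\int_I\kappa>0$. For every path,*

$$
\hat K_p(W)=c\,\hat U_{\rm out}\,e^{-\sum_i\beta_i\hat a_i^\dagger\hat a_i}\,\hat D_\xi^\dagger\,\hat U_{\rm in},\qquad\beta_i\ge\Theta/2 , \tag{B1}
$$

*where $c$ is a scalar and $\hat U_{\rm in},\hat U_{\rm out}$ are Gaussian unitaries. The $\beta_i$ and $\hat U_{\rm in}$ do not depend on $W$.*

*Proof.* The generator of $\hat K_p$ has quadratic part $-\frac i2\hat r^{\rm T}(H_j-iR_j)\hat r$, and its noise terms are linear. Hence

$$
\hat r\hat K_p=\hat K_p(X\hat r+d),\qquad\dot X=\Omega(H_j-iR_j)X .
$$

The complex symplectic matrix $X$ starts at the identity and is multiplied by a real symplectic matrix at each hop. It does not depend on $W$. The complex vector $d$ solves the same linear equation with a source affine in ${\rm d}W$.

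Put $\Sigma=i\Omega$. Hops leave $X^\dagger\Sigma X$ unchanged. Between hops,

$$
\frac{\rm d}{{\rm d}t}X^\dagger\Sigma X=X^\dagger\big[i(H_j+iR_j)-i(H_j-iR_j)\big]X=-2X^\dagger R_jX . \tag{B2}
$$

The Hamiltonian has cancelled. Equation (4) and its complex conjugate give $2R_j\ge\pm\kappa\Sigma$, so $e^{\int^t\kappa}X^\dagger\Sigma X$ is non-increasing. Also, $R_j>0$ wherever $\kappa>0$. At the end of the interval, therefore,

$$
X^\dagger\Sigma X\le e^{-\Theta}\Sigma,\qquad X^\dagger\Sigma X<\Sigma . \tag{B3}
$$

We use the polar decomposition of the oscillator semigroup [9]. It states that a complex symplectic $X$ with $X^\dagger\Sigma X<\Sigma$ equals $Se^{-i\Omega Q}$, with $S$ real symplectic and $Q$ real, symmetric and positive definite. Williamson's theorem applied to $Q$ gives

$$
X=S_1e^{-\Sigma\tilde\beta}S_2,\qquad\tilde\beta=\textstyle\bigoplus_i\beta_i\mathbb 1_2>0 ,
$$

with $S_1,S_2$ real symplectic. The first inequality in Eq. (B3) becomes $\Sigma e^{-2\Sigma\tilde\beta}\le e^{-\Theta}\Sigma$. On the eigenvector of $\Sigma$ with eigenvalue $+1$ in mode $i$, it reads $e^{-2\beta_i}\le e^{-\Theta}$.

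It remains to lift this decomposition to operators. Since $e^{-\Sigma\tilde\beta}=\cosh\tilde\beta-i\Omega\sinh\tilde\beta$, the equation

$$
S_1^{-1}d=\xi'-e^{-\Sigma\tilde\beta}\xi
$$

has a unique real solution. Its imaginary part fixes $\xi$, and its real part then fixes $\xi'$.

Let $\hat U_1$ and $\hat U_{\rm in}$ implement $S_1$ and $S_2$, and put $\hat U_{\rm out}=\hat U_1\hat D_{\xi'}$. The operator $\hat K'=\hat U_{\rm out}^\dagger\hat K_p\hat U_{\rm in}^\dagger\hat D_\xi$ satisfies

$$
\hat a_i\hat K'=e^{-\beta_i}\hat K'\hat a_i,\qquad\hat a_i^\dagger\hat K'=e^{\beta_i}\hat K'\hat a_i^\dagger .
$$

The first relation gives $\hat K'|0\rangle=c|0\rangle$. The second then determines $\hat K'$ on every Fock state, which proves Eq. (B1). ∎

In the algorithm, $c$ is found by propagating the vacuum with Table I.

For the example of Sec. VII B, every path has $X=\cos\nu\tau+\nu^{-1}Y\sin\nu\tau$, with $Y=\begin{pmatrix}0&1\\-\nu^2&0\end{pmatrix}$. No non-zero solution of $\dot u=Yu$ has an identically vanishing first component, so Eq. (B2) still gives $X^\dagger\Sigma X<\Sigma$. Equation (9) follows from

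$$
2\cosh2\beta={\rm Tr}[\Sigma X^\dagger\Sigma X]={\rm Tr}[\bar X^{-1}X],\qquad{\rm Tr}[\bar YY]=-2 .
$$

## Appendix C: Rank-One Splitting & Proof of Theorem 1

Let $z(\beta)=\prod_i(1-e^{-\beta_i})^{-1}$. The thermal state $\hat\tau_\beta=e^{-\sum_i\beta_i\hat a_i^\dagger\hat a_i}/z(\beta)$ is a mixture of coherent states,

$$
\hat\tau_\beta=\int P_\beta({\rm d}\alpha)\,|\alpha\rangle\langle\alpha| .
$$

Here $P_\beta$ is the centred Gaussian law with $\mathbb E|\alpha_i|^2=(e^{\beta_i}-1)^{-1}$. By the Lemma, $\hat K_p$ is the average over $\alpha\sim P_\beta$ of the rank-one operators

$$
\hat B=c\,z(\beta)\,\hat U_{\rm out}|\alpha\rangle\langle\alpha|\hat D_\xi^\dagger\hat U_{\rm in}.
$$

Their second moment is

$$
\mathbb E_\alpha\hat B^\dagger\hat B=|c|^2z(\beta)^2\,\hat U_{\rm in}^\dagger\hat D_\xi\hat\tau_\beta\hat D_\xi^\dagger\hat U_{\rm in},
$$

whereas

$$
\hat K_p^\dagger\hat K_p=|c|^2z(2\beta)\,\hat U_{\rm in}^\dagger\hat D_\xi\hat\tau_{2\beta}\hat D_\xi^\dagger\hat U_{\rm in}.
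$$

The state $\hat\tau_\beta$ is hotter than $\hat\tau_{2\beta}$. It therefore equals $\mathbb E_\zeta[\hat D_\zeta\hat\tau_{2\beta}\hat D_\zeta^\dagger]$ for a centred Gaussian vector $\zeta$ whose law depends only on $\beta$. Displacements commute up to phases, so with $\hat T_\zeta=\hat U_{\rm in}^\dagger\hat D_\zeta\hat U_{\rm in}$ we obtain

$$
\mathbb E_\alpha\hat B^\dagger\hat B=\mathcal C_p\,\mathbb E_\zeta\big[\hat T_\zeta\hat K_p^\dagger\hat K_p\hat T_\zeta^\dagger\big],\qquad\mathcal C_p=\frac{z(\beta)^2}{z(2\beta)}=\prod_i\coth\frac{\beta_i}2 . \tag{C1}
$$

Neither $\mathcal C_p$ nor $\hat T_\zeta$ depends on $W$. Equation (A2) thus gives

$$
\mathbb E_W\mathbb E_\alpha\hat B^\dagger\hat B=\mathcal C_p\mathbb 1\le\coth^n(\Theta/4)\,\mathbb 1 .
$$

This is an operator inequality, which is why no energy bound is needed.

Now let $x=(p,\alpha)$ and $\hat A(y,x)=w\,\hat B\otimes|j_f\rangle\langle j_0|$. Equations (A3) and (A4) give

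$$
\mathbb E_x\hat A=\hat K(y),\qquad\int{\rm d}y\,\mathbb E_x\hat A^\dagger\hat A\le\Lambda_I\mathbb 1 . \tag{C2}
$$

Moreover, $\hat A$ maps every vector to a multiple of a single branch.

For a pure GBCS input we may instead take $\hat B=\hat K_p$, because $\langle j_0|$ already selects one Gaussian. In that case $\mathcal C_p$ is replaced by $1$, which yields the last statement of Theorem 1.

*Part (a).* Define $\mathcal F(\hat\varrho)=\int{\rm d}y\,\mathbb E_x\hat A\hat\varrho\hat A^\dagger$. The map $\mathcal F-\mathcal E_I$ is completely positive, since it has Kraus operators $\hat A-\hat K$. The operator $\mathcal F(\hat\varrho)$ is a positive combination of branch projectors, and its trace $f$ lies in $[1,\Lambda_I]$. This proves (a).

Because $\mathcal F$ has rank-one Kraus operators, the Choi state of any encoded version of $\mathcal E_I$ is dominated by a separable operator of trace at most $\Lambda_I$. A separable state has overlap at most $1/d$ with a maximally entangled state. This proves the storage bound of Sec. IV C.

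*Part (b).* Given $y$, draw $x_1,\dots,x_M$ independently, and put $\hat A_m=\hat A(y,x_m)$ and $\hat K_M=M^{-1}\sum_m\hat A_m$. Separating equal and unequal indices gives the exact identity

$$
\int{\rm d}y\,\mathbb E\big[\hat K_M\hat\varrho\hat K_M^\dagger\big]=\Big(1-\frac1M\Big)\mathcal E_I(\hat\varrho)+\frac1M\mathcal F(\hat\varrho). \tag{C3}
$$

Its trace is $\mathcal Z=(M-1+f)/M\ge1$. Let $\hat\varrho'$ be this operator divided by $\mathcal Z$. Decomposing $\hat\varrho$ into pure states shows that $\hat\varrho'$ is a mixture of $M$-branch states, and

$$
\hat\varrho'\ge\frac{M-1}{M-1+f}\,\mathcal E_I(\hat\varrho)\ge\Big(1-\frac{\Lambda_I}M\Big)\mathcal E_I(\hat\varrho).
$$

The component $\hat K_M\psi/\|\hat K_M\psi\|$ has weight $\|\hat K_M\psi\|^2/\mathcal Z$ and extent $(M^{-1}\sum_m\|\hat A_m\psi\|)^2/\|\hat K_M\psi\|^2$. By convexity of the square, the mean extent is at most $f/\mathcal Z\le\Lambda_I$. ∎

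## Appendix D: Algorithm & Proof of Theorem 2

On each interval, the algorithm samples exactly from the mixture $\hat\varrho'$ of Appendix C, with the current state $\psi=\sum_bc_b\chi_b$ as input. The $\chi_b$ denote its branches. On the first interval we use $\hat B=\hat K_p$, and omit $\zeta$ and $\alpha$.

*Proposal.* For a branch $\chi=|g\rangle|j\rangle$, proceed as follows.

1. Draw $(p,\omega)$ from $\mathbb P_j$. Continue with probability $Ne^{\int\lambda_{j(t)}{\rm d}t}\mathcal C_p/\Lambda\le1$, and otherwise abort.
2. Draw $\zeta$. Generate $W$ as the physical heterodyne record of the Gaussian input $\hat T_\zeta^\dagger|g\rangle$ along $p$. This means that ${\rm d}W_\mu-\langle\hat C_\mu\rangle^*{\rm d}t$ is a Wiener increment [7].
3. Draw $\alpha$ from the Gaussian law proportional to $P_\beta({\rm d}\alpha)\,|\langle\alpha|\hat D_\xi^\dagger\hat U_{\rm in}|g\rangle|^2$.

By Eqs. (A4) and (C1), the output has density $\|\hat A\chi\|^2/\Lambda$ with respect to ${\rm d}y$ and the law of $x$ given $y$.

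*Trial.* Choose $b$ with probability $|c_b|/\|c\|_1$, and run the proposal on $\chi_b$ to obtain $(y,x_1)$. An abort counts as a rejection. Draw $x_2,\dots,x_M$ from their law given $y$, and permute the $x_m$ at random. Accept with probability $\|\hat K_M\psi\|^2/\mathcal S$, where

$$
\mathcal S=\frac{\|c\|_1}M\sum_{m,b}|c_b|\,\|\hat A_m\chi_b\|^2 .
$$

Two applications of the Cauchy–Schwarz inequality give $\|\hat K_M\psi\|^2\le\mathcal S$, so this is a probability. Repeat until a trial is accepted, and output $\hat K_M\psi/\|\hat K_M\psi\|$.

*Correctness.* A trial proposes with density $\mathcal S/(\Lambda\|c\|_1^2)$. The accepted samples therefore have density $\|\hat K_M\psi\|^2/(\Lambda\|c\|_1^2)$, which is proportional to the weight in Eq. (C3). By Appendix C, the output $\varphi$ satisfies

$$
\mathbb E\big[\,|\varphi\rangle\langle\varphi|\ \big|\ \psi\,\big]\ge(1-\Lambda/M)\,\mathcal E_I(|\psi\rangle\langle\psi|).
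$$

Channels preserve operator inequalities. After $L$ intervals, the mean state is therefore at least

$$
(1-\Lambda/M)^L\hat\varrho(t)\ge(1-\varepsilon)\hat\varrho(t).
$$

*Cost.* A trial succeeds with probability $\mathcal Z/(\Lambda\|c\|_1^2)\ge1/(\Lambda\|c\|_1^2)$. The initial extent is at most $N\le\Lambda$. Every later extent has conditional mean at most $\Lambda$, whatever the preceding state. Each interval thus takes at most $\Lambda^2$ trials on average.

A trial needs $O(M)$ propagations. It also needs $O(M^2)$ overlaps, to evaluate the $\hat A_m\chi_b$ and the norm of $\hat K_M\psi$. Substituting $M=\lceil L\Lambda/\varepsilon\rceil$ gives the stated counts. ∎

## Appendix E: Proof of Theorem 3

Label the modes $\hat a_{uvi}$, with $1\le u\le k$, $1\le v\le3$ and $0\le i<m$. A *register* is the set of $m$ modes with given $(u,v)$. The target state is

$$
|\Phi\rangle=\prod_{u=1}^k\Big(m^{-1/2}\sum_i\hat a_{u1i}^\dagger\hat a_{u2i}^\dagger\hat a_{u3i}^\dagger\Big)|0\rangle .
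$$

*Preparation.* Start with the qubit in $|+\rangle$, coherent states of amplitude $1$ in the modes with $i=0$, and vacuum elsewhere. The component with exactly one photon in each register has weight $e^{-3k}$. Every operation below conserves the photon number of each register, so we follow only this component.

Suppose that factor $u$ is in the state $\phi_L$, a uniform superposition over $i<2^l$. Let $\phi_R$ be the same state shifted by $i\to i+2^l$. Three operations double its support.

1. Conditionally on $|1\rangle$, swap modes $i$ and $i+2^l$, for $i<2^l$, in the three registers. This gives $(|0\rangle\phi_L+|1\rangle\phi_R)/\sqrt2$.
2. Apply $\hat V=\frac12\lambda\hat\sigma_y$ for a time $\pi/2\lambda$. This gives $\frac12[\,|0\rangle(\phi_L-\phi_R)+|1\rangle(\phi_L+\phi_R)\,]$.
3. Conditionally on $|0\rangle$, apply the parity operator to the modes $i\ge2^l$ of register $(u,1)$. This gives $|+\rangle(\phi_L+\phi_R)/\sqrt2$.

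After $kq$ rounds the state is $|\Phi\rangle|+\rangle$. Choose the conditional couplings so that steps 1 and 3 take a total time $1/\kappa$. The protocol then lasts $t=kq\pi/2\lambda+1/\kappa$.

None of the $3k$ photons is lost with probability $e^{-3k\kappa t}$, and trajectories with losses contribute positively to $\hat\varrho(t)$. Using $k\kappa/\lambda\le1/14$ and $3\pi/28<\frac12\ln2$, we find

$$
\langle\Phi,+|\hat\varrho(t)|\Phi,+\rangle\ge e^{-6k}e^{-3\pi kq/28}\ge e^{-6k}m^{-k/2}. \tag{E1}
$$

*Overlap with Gaussian states.* Take $|g\rangle$ as in Eq. (1) with $s=0$, and put $\rho^2=\|B\|_F^2+\|b\|^2$. A passive transformation makes $B$ diagonal, with entries $\sigma_i\in[0,1)$. Then

$$
\langle g|g\rangle=\prod_i(1-\sigma_i^2)^{-1/2}\exp\Big[\frac{({\rm Re}\,b_i)^2}{1-\sigma_i}+\frac{({\rm Im}\,b_i)^2}{1+\sigma_i}\Big]\ge e^{\rho^2/2}.
$$

In the original basis, Wick's theorem expands $m^{k/2}\langle\Phi|g\rangle$ over the partitions of the $3k$ registers into pairs and singletons. There are at most $(3k)!$ such partitions. Each contributes a sum over $i_1,\dots,i_k$ of a product of entries of $B$, one per pair, and of $b$, one per singleton.

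An index $i_u$ belongs to three registers, while a factor involves at most two. Each index therefore occurs in at least two factors. Sum over the indices one at a time, using the Cauchy–Schwarz inequality for two of these factors and $\|\cdot\|_\infty\le\|\cdot\|_2$ for a third. The sum is then bounded by the product of the $\ell_2$ norms of the factors, each of which is at most $\rho$. Hence

$$
\frac{|\langle\Phi|g\rangle|^2}{\langle g|g\rangle}\le C_k\,m^{-k},\qquad C_k=[(3k)!]^2\sup_{\rho\ge0}\max(1,\rho)^{6k}e^{-\rho^2/2}<\infty . \tag{E2}
$$

*Conclusion.* If $\hat\varrho(t)\le\Lambda\hat\sigma$ for a mixture $\hat\sigma$ of branches, Eqs. (E1) and (E2) give

$$
\Lambda\ge e^{-6k}m^{k/2}/C_k=:c_kn^{k/2}.
$$

By the triangle inequality and Eq. (E2), a state of the form (2) has squared overlap at most $\|c\|_1^2C_km^{-k}$ with $|\Phi,+\rangle$. A mixture within the stated trace distance retains at least half of the bound (E1). Its mean extent is therefore at least $\frac12c_kn^{k/2}$. ∎
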